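\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\oK}{\overline{\mathcal K}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{A Feller test for sandwiched SDEs driven by fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an SDE with additive fractional Brownian noise of any index $H\in(0,1)$, whose drift behaves like $cx^{-\gamma}$ at distance $x$ from a boundary. The boundary is known to be unattainable if $\gamma>1/H-1$. We give a necessary and sufficient condition: either $\gamma>1/H-1$, or $\gamma=1/H-1$ and $c\ge c_*(H)$. The constant $c_*(H)\in(0,\infty)$ is the point where a persistence exponent $\theta(c)$ equals one, and we bound it explicitly. For $\gamma=1/H-1$ and $c>c_*(H)$, the minimal distance to the boundary has finite inverse moments below the order $(\theta(c)-1)/H$ and infinite ones above it. For an arbitrary H\"older noise we find the exact threshold for the H\"older constant at the critical exponent. The results are applied to fractional CIR and CEV processes.
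\\[6pt]
\textbf{Keywords:} sandwiched process, Feller condition, fractional Brownian motion, inverse moments, persistence exponent\\
\textbf{MSC 2020:} 60H10; 60G22; 60G17; 91G30
\end{abstract}

\section*{Introduction}

The square root of the Cox--Ingersoll--Ross (CIR) process solves an equation of the form
\[
dY_t=\Big(\frac{k}{Y_t}-aY_t\Big)dt+\sigma\,dB^{1/2}_t ,
\]
where $B^{1/2}$ is a Brownian motion. By Feller's test \cite{Feller}, it avoids zero exactly when $k\ge\sigma^2/2$. We look for the counterpart of this test when the noise has memory. The equation we study is
\begin{equation}\label{sde}
Y_t=Y_0+\int_0^tb(s,Y_s)\,ds+Z_t,\qquad t\in[0,T],
\end{equation}
where $b(t,y)$ grows like $c\,(y-\varphi(t))^{-\gamma}$ as $y$ decreases to a boundary $\varphi(t)$.

Di Nunno, Mishura and Yurchenko-Tytarenko \cite[Theorems 2.3 and 2.6]{DMY} proved that, if $Z$ and $\varphi$ are $\lambda$-H\"older continuous and $\gamma>(1-\lambda)/\lambda$, then $Y$ stays above $\varphi$. They also showed that $\sup_t(Y_t-\varphi(t))^{-1}$ then has all moments whenever the H\"older constant of $Z$ does. For a fractional Brownian motion (fBm) of index $H$, this covers
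\[
\gamma>\gamma_H:=\frac{1-H}{H}.
\]
Their theorem extends earlier results for $H>1/2$ \cite{HNS,MY} and underlies the numerical analysis in \cite{DMY2}. To our knowledge it has remained the best criterion for fBm with $H\neq1/2$; see also the discussion in \cite{Lech}. For $\gamma=1$ and $H<1/2$, the hitting probability tends to zero as $c\to\infty$ \cite{MY}, and continuations of the solution beyond zero are constructed in \cite{MR,ST}. The recent results \cite{BJ,FGW} on boundary attainment concern the Volterra square-root process, which is a different equation. We know of no earlier classification on the line $\gamma=\gamma_H$ for $H\ne1/2$, although this is the line on which Feller's condition lies.

Write $\mm$ for the minimal distance between $Y$ and $\varphi$ on $[0,T]$. We prove the following, the first two items being for fBm with any $H\in(0,1)$.
\begin{itemize}
\item[\textbf{(I)}] \emph{Attainment} (Theorem \ref{th:feller}). The boundary is a.s.\ avoided if and only if
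\[
\gamma>\gamma_H,\qquad\text{or}\qquad \gamma=\gamma_H\ \text{ and }\ c\ge c_*(H).
\]
The case $c=c_*(H)$ is included. The constant $c_*(H)\in(0,\infty)$ is the unique root of $\theta(c)=1$, where $\theta$ is a persistence exponent.
\item[\textbf{(II)}] \emph{Inverse moments} (Theorems \ref{th:tail} and \ref{th:super}). If $\gamma=\gamma_H$ and $c\ge c_*(H)$, then $\PP(\mm\le\eps)=\eps^{(\theta(c)-1)/H+o(1)}$. If $\gamma>\gamma_H$, then $-\log\PP(\mm\le\eps)$ is of exact order $\eps^{-2(\gamma H+H-1)}$.
\item[\textbf{(III)}] \emph{Arbitrary H\"older noise} (Theorem \ref{th:path}). For $\gamma=(1-\lambda)/\lambda$, the boundary is avoided whenever the H\"older constant of $Z-\varphi$ is less than $c^\lambda\lambda^{-2\lambda}(1-\lambda)^{\lambda-1}$. This number cannot be increased.
\end{itemize}
Two things are left open. We have explicit bounds for $c_*(H)$, asymptotically sharp as $H\to1$, but no closed formula when $H\neq1/2$. We also do not decide whether the inverse moment of order exactly $(\theta(c)-1)/H$ is finite.

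An fBm is not $H$-H\"older continuous, so \textbf{(I)} does not follow from \textbf{(III)}, and scale functions are not available. We instead read the equation backwards from a possible hitting time. The noise paths that permit hitting then form an increasing convex set, to which Gaussian correlation and convexity inequalities apply. The principle that exceptional times exist when a persistence exponent is less than one comes from the theory of Brownian slow points \cite{Davis,DP}. In place of the Markov property we use a white noise decomposition into scales, of the kind familiar from multiplicative chaos \cite{BM}. For $\lambda=1/2$, the threshold in \textbf{(III)} is Lind's constant for the Loewner equation \cite{Lind}.

Section \ref{sec:prel} sets out the framework. Section \ref{sec:path} treats general H\"older noises, and Section \ref{sec:theta} introduces $\theta$ and $c_*$. The main theorems are proved in Section \ref{sec:main} and applied to CIR and CEV models in Section \ref{sec:app}. Two longer constructions are given in Appendices \ref{app:A} and \ref{app:B}.

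\section{Preliminaries and assumptions}\label{sec:prel}

The letter $C$ denotes positive constants that may change from line to line. An expression such as $1+F+\delta s^H$ stands for a function of the variable $s$.

\subsection{The noise}

Fix $H\in(0,1)$ and a white noise $\mathcal W$ on $\mathbb R\times(0,\infty)$. Let $\chi\ge0$ be a nonzero smooth function supported in $[0,1]$, symmetric about $1/2$ and nondecreasing on $[0,1/2]$. For $0\le a<a'\le\infty$, take a continuous version of
\[
B^{a,a'}_t:=\int_{\{u\in\mathbb R,\ a<r<a'\}}\Big(\chi\Big(\frac{t-u}r\Big)-\chi\Big(\frac{-u}r\Big)\Big)r^{H-1}\,\mathcal W(du,dr),\qquad t\in\mathbb R .
\]
This process has stationary increments, with variance
\[
\sigma_{a,a'}^2(s)=\int_a^{a'}r^{2H-1}\rho(s/r)\,dr,\qquad \rho(x):=\|\chi(\cdot+x)-\chi\|_{L^2}^2\le C(x^2\wedge1).
\]
We normalize $\chi$ so that $\sigma_{0,\infty}(1)=1$. Then $B:=B^{0,\infty}$ is a two-sided fBm, and so is
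\[
W^t_s:=B_{t-s}-B_t
\]
for each fixed $t$. The following properties will be used.
\begin{itemize}
\item[\textbf{(Z1)}] Disjoint bands $(a,a')$ give independent processes. The increments of $B^{a,a'}$ on $[s,t]$ depend only on $\mathcal W$ in $[s-a',t]\times(a,a')$. For $a>0$, the process $B^{a,\infty}$ is $C^1$, since its first two mean square derivatives exist.
\item[\textbf{(Z2)}] The function $\rho$ is positive and nondecreasing on $(0,\infty)$. Hence, for $s,v\ge0$,
\[
\EE B^{a,a'}_sB^{a,a'}_v\ge\tfrac12\sigma^2_{a,a'}(s\wedge v)\ge0 .
\]
\item[\textbf{(Z3)}] Put $\alpha:=\frac14\min(H,1-H)$ and $\omega_{a,a'}(s):=\min\{1,(s/a)^\alpha,(a'/s)^\alpha\}$. Then
\[
\sigma_{a,a'}(s)+\EE\sup_{|v|\le s}|B^{a,a'}_v|\le Cs^H\omega_{a,a'}(s)^2,\qquad C=C(H).
\]
This is Dudley's bound \cite{AT} applied to $\sigma_{a,a'}(s)\le C\min\{s^H,\,a^{H-1}s,\,(a's)^{H/2}\}$.
\end{itemize}

We also need four known results. Below, $G$ is a continuous centered Gaussian process.
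\begin{itemize}
\item[\textbf{(G1)}] \emph{Concentration} \cite{AT}. An a.s.\ finite supremum $\Xi$ of a separable centered Gaussian family with variances at most $v$ is integrable, and $\PP(\Xi>\EE\Xi+x)\le e^{-x^2/(2v)}$.
\item[\textbf{(G2)}] \emph{Shifts} (see \cite{AD}). Let $\xi$ be centered and jointly Gaussian with $G$, and let $h(s)=\EE\,\xi G_s$. The laws of $G$ and $G+h$ are equivalent, and for Borel sets $E$ of positive measure
\[
\Big|\sqrt{-\log\PP(G+h\in E)}-\sqrt{-\log\PP(G\in E)}\Big|\le\|\xi\|_2/\sqrt2 .
\]
This follows from the Cameron--Martin formula, Jensen's inequality and the bound $|\EE[\xi\mid G\in E]|\le\|\xi\|_2\sqrt{-2\log\PP(G\in E)}$.
\item[\textbf{(G3)}] \emph{Correlation and convexity.} If the covariance of $G$ is nonnegative, then open or closed sets of paths that are increasing for the pointwise order are nonnegatively correlated. This is Pitt's theorem \cite{Pitt}, extended to paths by piecewise linear approximation. Moreover, the law of any $G$ is log-concave \cite{Borell}.
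\item[\textbf{(G4)}] \emph{Molchan's theorem} \cite{Molchan}. As $R\to\infty$, $\PP(\min_{[0,R]}B\ge-1)=R^{-(1-H)+o(1)}$.
\end{itemize}
Linear functions on $[0,T]$ are admissible shifts of $B$ in \textbf{(G2)}: take a multiple of $\xi=\int_{[-2,T]\times[1,2]}u\,\mathcal W(du,dr)$.

\subsection{The drift}

Let $\varphi$ and the paths of $Z$ be H\"older continuous, with $Z_0=0$ and $x_0:=Y_0-\varphi(0)>0$ deterministic. Put $\tilde b(t,x):=b(t,\varphi(t)+x)$. We always assume the first three conditions of \cite{DMY}:
\begin{itemize}
\item[\textbf{(A1)}] $\tilde b$ is continuous on $[0,T]\times(0,\infty)$;
\item[\textbf{(A2)}] for each $\eps>0$, $\tilde b$ is Lipschitz in $x\in[\eps,\infty)$, uniformly in $t$;
\item[\textbf{(A3)}] $\tilde b(t,x)\ge c_0x^{-\gamma_0}$ for $x\le y_*$, with some $c_0,\gamma_0,y_*>0$.
\end{itemize}
No relation between $\gamma_0$ and the regularity of $Z$ is required. By \cite[Theorem 2.2]{DMY}, equation \eqref{sde} has a unique continuous solution up to the first time $\tau$ at which it meets $\varphi$. Set
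\[
\mm:=\min_{t\le\tau\wedge T}(Y_t-\varphi(t)),
\]
so that the boundary is attained exactly when $\mm=0$. Conditions stated ``for small $x$'' are understood uniformly in $t$.

\subsection{The reversed equation}

Fix $t\le T$ with $t<\tau$. The function $D_s:=Y_{t-s}-\varphi(t-s)$ satisfies
\begin{equation}\label{rev}
D_s+\int_0^s\tilde b(t-u,D_u)\,du=D_0+(Z-\varphi)_{t-s}-(Z-\varphi)_t,\qquad s\in[0,t].
\end{equation}
Accordingly, given $c,\gamma>0$, let $\KK_c[a,a']$ be the set of $F\in C[a,a']$ for which some Borel function $X>0$ satisfies
\begin{equation}\label{wit}
X_s+c\int_a^sX_u^{-\gamma}\,du\le F(s),\qquad s\in[a,a'].
\end{equation}
We call $X$ a \emph{witness} for $F$. The set $\KK_c$ is increasing, so its closure is
\[
\oK_c=\{F:\ x+F\in\KK_c\text{ for all }x>0\}.
\]

\begin{lemma}\label{l:K}
\begin{itemize}
\item[1)] The set $\KK_c$ is open, and $\{(\mu,F):\mu>0,\ F\in\KK_{\mu^{1+\gamma}}\}$ is convex.
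\item[2)] Let $X$ be a witness for $F\in\KK_c[0,R]$, let $x>0$ and $g\ge0$. If $D$ is positive and continuous and $D_s+c\int_0^sD_u^{-\gamma}du\ge x+F(s)+g(s)$ on $[0,R]$, then $D>X+g$.
\item[3)] Let $\gamma=\gamma_H$, $\delta\ge0$ and $t\le t'\le t+\ell$. Suppose that $B$ oscillates by at most $y$ on $[t,t']$ and that $x+W^t+\delta s^H\in\KK_c[0,R]$. Then
\[
x+y+(1+c)\ell^H+W^{t'}+\delta s^H\in\KK_c[0,R].
\]
\end{itemize}
\end{lemma}

\begin{proof}
1) Starting from a witness, the iterates of $X\mapsto F-c\int_a^\cdot X^{-\gamma}$ increase to a positive continuous function that gives equality in \eqref{wit}. By Gronwall's inequality, such a solution persists under small uniform changes of $F$. The second claim follows from the joint convexity of $(\mu,x)\mapsto\mu^{1+\gamma}x^{-\gamma}$.

2) We have $D_s-X_s-g(s)\ge x+c\int_0^s(X_u^{-\gamma}-D_u^{-\gamma})du$. The right-hand side is continuous, starts from $x$, and is nondecreasing as long as it is positive.

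3) Use the constant $\ell^H$ on $[0,t'-t)$, followed by the translate of the given witness. The first piece contributes at most $c\ell^{1-\gamma H}=c\ell^H$ to the integral.
\end{proof}

The next lemma relates these sets to the solution of \eqref{sde}.

\begin{lemma}\label{l:link}
\begin{itemize}
\item[1)] Let $y_0\le y_*\wedge x_0$. Suppose that $Z-\varphi$ oscillates by at most $y_0/2$ on every subinterval of $[0,T]$ of length at most $\ell$. If $D_0<y_0/2$ in \eqref{rev}, then $t>\ell$ and $D<y_0$ on $[0,\ell]$.
\item[2)] Suppose that $\tilde b(t,x)\le cx^{-\gamma}$ for small $x$. For every $K>0$ there is $M>0$ with the following property. Let $t\in[T/2,T]$ and $\eps>0$. Assume that $Z_v-Z_u\le K$ for $0\le u\le v\le t$, and that
\[
\eps+(Z-\varphi)_{t-s}-(Z-\varphi)_t+Ks\in\KK_c[0,t].
\]
Then the solution driven by $Z_u-Mu$ has $\mm\le\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
1) While $D\le y_0$ the drift is positive, so \eqref{rev} gives $D_s\le D_0+y_0/2<y_0$ for $s\le\ell\wedge t$. Since $D_t=x_0\ge y_0$, we get $t>\ell$.

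2) Suppose that $\mm>\eps$. By \textbf{(A1)} and \textbf{(A2)}, $\tilde b(t,x)\le cx^{-\gamma}+C_b(1+x)$ for all $x>0$. Gronwall's inequality, applied from the last visit of $Y-\varphi$ to $x_0$, gives $Y-\varphi\le K'$ on $[0,t]$, with $K'$ independent of $M\ge0$. Take $M=K+C_b(1+K')+2x_0/T$. Then \eqref{rev} and Lemma \ref{l:K}(2), with $x=D_0-\eps$ and $g(s)=2x_0s/T$, give $D_t>x_0$. This is a contradiction.
\end{proof}

\section{SDE with an arbitrary H\"older noise: the critical exponent}\label{sec:path}

In this section $\lambda\in(0,1)$ and $\gamma=(1-\lambda)/\lambda$. Put
\[
\Lambda_*=\Lambda_*(c,\lambda):=\min_{x>0}\Big(x+\frac c\lambda x^{-\gamma}\Big)=c^\lambda\lambda^{-2\lambda}(1-\lambda)^{\lambda-1},
\]
and let $x_*$ be the minimizer.

\begin{lemma}\label{l:hardy}
If $F\in\KK_c[0,a']$ and $0<a<a'$, then
\[
\int_a^{a'}\frac{F(s)}{s^{1+\lambda}}\,ds+\frac{F(a')}{\lambda (a')^\lambda}\ge\Lambda_*\log\frac{a'}a .
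\]
\end{lemma}

\begin{proof}
The left-hand side is the integral of $F$ against a measure on $[a,a']$ that gives mass $u^{-\lambda}/\lambda$ to $[u,a']$. By \eqref{wit} and Fubini's theorem, it is at least
\[
\int_a^{a'}\Big(\frac{X_u}{u^\lambda}+\frac c\lambda\Big(\frac{X_u}{u^\lambda}\Big)^{-\gamma}\Big)\frac{du}u\ge\Lambda_*\log\frac{a'}{a}. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:path}
Let \textbf{(A3)} hold with $c_0=c$ and $\gamma_0=(1-\lambda)/\lambda$, and let $Z-\varphi$ be $\lambda$-H\"older continuous with constant $\Lambda<\Lambda_*$. Then
\[
\mm\ge\frac{y_*\wedge x_0}2\exp\Big(-\frac{\Lambda_*+\Lambda}{\Lambda_*-\Lambda}\Big)>0 .
\]
With $\Lambda=\Lambda_*$ the boundary can be attained.
\end{theorem}

\begin{proof}
Let $y_0=y_*\wedge x_0$, and suppose that $x:=Y_t-\varphi(t)\in(0,y_0/2)$ for some $t<\tau$. Put $a=(x/\Lambda_*)^{1/\lambda}$ and $a'=(y_0/(2\Lambda_*))^{1/\lambda}$. By Lemma \ref{l:link}(1) and \eqref{rev}, $D$ is a witness for $x+\Lambda s^\lambda\in\KK_c[0,a']$. Lemma \ref{l:hardy} gives
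\[
(\Lambda_*-\Lambda)\log(a'/a)\le(\Lambda_*+\Lambda)/\lambda,
\]
which is the required bound on $x$.

For the last claim, take $\varphi=0$, $b=cy^{-\gamma}$ and $Z_t=\Lambda_*((T-t)^\lambda-T^\lambda)$. Then $Y_t=x_*(T-t)^\lambda$ solves \eqref{sde} and vanishes at $T$.
\end{proof}

\section{The persistence exponent and the critical constant}\label{sec:theta}

From now on $Z=B$, and $\gamma=\gamma_H$ unless stated otherwise. Define
\[
p_c(R):=\PP\big(1+B\in\KK_c[0,R]\big),\qquad \theta(c):=\liminf_{R\to\infty}\frac{-\log p_c(R)}{\log R}.
\]
By the proof of Lemma \ref{l:K}(1), $p_c(R)$ is the probability that the solution of the \emph{attractive} equation $dX_s=-cX_s^{-\gamma}ds+dB_s$, $X_0=1$, survives until time $R$. Self-similarity gives
\begin{equation}\label{scale}
\PP\big(x+B\in\KK_c[0,R]\big)=p_c(Rx^{-1/H}).
\end{equation}
With $\mathrm B(\cdot,\cdot)$ denoting the Beta function, put
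\[
\bar c_H:=H^2(1-H)^{(1-H)/H}\big(4\,\mathrm B(1-H,2H)\big)^{1/(2H)}.
\]

\begin{lemma}\label{l:bounds}
For every $c>0$,
\begin{equation}\label{thb}
(c/\bar c_H)^H\le\sqrt{\theta(c)}\le(c/\bar c_H)^H+\sqrt{1-H}.
\end{equation}
Moreover, there is $C=C(H)$ such that, for $\delta\in(0,1)$ and $R\to\infty$,
\begin{equation}\label{pert}
\PP\big(1+B+\delta s^H\in\KK_c[0,R]\big)\le R^{-(\sqrt{\theta(c)}-C\delta)_+^2+o(1)}.
\end{equation}
\end{lemma}

\begin{proof}
The stationary process $U_x=e^{-Hx}B_{e^x}$ has a nonnegative, exponentially decaying covariance. The integral of this covariance over $\mathbb R$ is
\[
\Sigma:=\int_0^1\big(v^{H}+v^{-H}-v^{-H}(1-v)^{2H}\big)\frac{dv}v=2\,\mathrm B(1-H,2H),
\]
by integration by parts. With $\Lambda_*=\Lambda_*(c,H)$, we have $\Lambda_*/\sqrt{2\Sigma}=(c/\bar c_H)^H$.

If $1+B\in\KK_c[0,R]$, Lemma \ref{l:hardy} gives
\[
\int_0^{\log R}U_x\,dx+\frac{U_{\log R}}H\ge\Lambda_*\log R-\frac1H .
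\]
The left-hand side is centered Gaussian with variance $(\Sigma+o(1))\log R$. This proves the first inequality in \eqref{thb}.

Next, let $N=\sqrt{\log R}$ and $\xi=(\Sigma^{-1}+o(1))\int_{-N}^{N+\log R}U_x\,dx$. For a suitable choice of the $o(1)$ term, the shift $h(s)=\EE\,\xi B_s$ satisfies
\[
h\ge0,\qquad h\ge s^H\text{ on }[1,R],\qquad \|\xi\|_2^2=(\Sigma^{-1}+o(1))\log R .
\]
If $\min_{[0,R]}B\ge-1$, then $2+\Lambda_*+B+\Lambda_*h\ge1+\Lambda_*s^H$ on $[0,R]$, and the last function has the witness $1+x_*s^H$. The second inequality in \eqref{thb} now follows from \textbf{(G2)}, \textbf{(G4)} and \eqref{scale}. Finally, $1+B+\delta s^H\le2+B+\delta h$ on $[0,R]$, so \textbf{(G2)} and \eqref{scale} give \eqref{pert}.
\end{proof}

The next two propositions are proved in Appendices \ref{app:A} and \ref{app:B}. The first one produces times at which the boundary is approached.

\begin{proposition}\label{p:A}
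Let $c,T>0$ and $\beta>\theta(c)$. There are constants $L\ge4$, $q\ge L^{-\beta}$, $\delta>0$ and $C$, and jointly measurable events $\mathcal A_n(t)$, $n\ge1$, $t\in[0,T]$, such that:
\begin{itemize}
\item[1)] $\PP(\mathcal A_n(t))\ge q^n/4$;
\item[2)] $\PP(\mathcal A_n(t)\cap\mathcal A_n(t'))\le Cq^{2n}\max(|t-t'|,L^{-n})^{-\beta}$;
\item[3)] on $\mathcal A_n(t)$ we have $\sup_{s\in[0,T]}|W^t_s|\le C$ and $CL^{-nH}+W^t-\delta s^H+Cs\in\KK_c[0,T]$.
\end{itemize}
\end{proposition}

The second one shows that attainment forces a \emph{strict} inequality. This is what settles the critical case.

\begin{proposition}\label{p:B}
Let $c,M_0,\ell_0>0$. Suppose that, with positive probability, $W^t+M_0s\in\oK_c[0,\ell_0]$ for some $t\in[0,T]$. Then:
\begin{itemize}
\item[1)] $\theta(c)<1$;
\item[2)] a.s.\ there are arbitrarily large $r$ and times $t\in[3r/4,r]$ with $W^t-r^{H-1}s\in\oK_c[0,t]$.
\end{itemize}
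\end{proposition}

\begin{theorem}\label{th:theta}
We have $p_c(R)=R^{-\theta(c)+o(1)}$. The function $\theta$ is continuous, nondecreasing, and convex as a function of $c^H$. The equation $\theta(c)=1$ has exactly one root $c_*=c_*(H)$, and
\[
\big(1-\sqrt{1-H}\big)^{1/H}\,\bar c_H\le c_*(H)\le\bar c_H .
\]
In particular, $c_*(H)\sim2/\sqrt{1-H}$ as $H\to1$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:A} with $T=1$, and choose $s_0\in(0,1]$ with $Cs_0\le\delta s_0^H$. By \eqref{scale}, $p_c(s_0C^{-1/H}L^n)\ge L^{-n\beta}/4$ for all $n$. As $p_c$ is nonincreasing and $\beta>\theta(c)$ is arbitrary, the limit defining $\theta$ exists.

By Lemma \ref{l:K}(1) and log-concavity, $-\log p_c(R)$ is convex in $c^H$. It is clearly nondecreasing. Both properties pass to $\theta$, which is finite and hence continuous. By \eqref{thb}, $\theta(0+)\le1-H<1$ and $\theta(\infty)=\infty$. A convex function with these properties takes the value $1$ exactly once. The bounds on $c_*$ follow from \eqref{thb}.
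\end{proof}

\begin{remark}
For $H=1/2$ the attractive equation defines a Bessel process of dimension $1-2c$. Its lifetime has the law of $1/(2\Gamma)$, where $\Gamma$ is a Gamma variable with parameter $c+1/2$. Thus $\theta(c)=c+1/2$ and $c_*(1/2)=1/2$, which is Feller's constant.
\end{remark}

\section{SDE with fractional noise: inverse moments and attainment}\label{sec:main}

In this section the boundary is assumed to be slightly more regular than the noise:
\begin{itemize}
\item[\textbf{(A4$'$)}] $\sup_{|t-s|\le v}|\varphi(t)-\varphi(s)|=o(v^H)$ as $v\to0$.
\end{itemize}

\subsection{The distance to the boundary}

Put $r_*(c):=(\theta(c)-1)_+/H$. This number is positive exactly when $c>c_*$.

\begin{theorem}\label{th:tail}
Let \textbf{(A1)}--\textbf{(A3)} and \textbf{(A4$'$)} hold, let $c>0$, and let $\eps\to0$.
\begin{itemize}
\item[1)] If $\tilde b(t,x)\ge cx^{-\gamma_H}$ for small $x$, then $\PP(\mm\le\eps)\le\eps^{r_*(c)+o(1)}$.
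\item[2)] If $\tilde b(t,x)\le cx^{-\gamma_H}$ for small $x$, then $\PP(\mm\le\eps)\ge\eps^{r_*(c)+o(1)}$. If also $c<c_*$, then $\PP(\mm=0)>0$.
\item[3)] If $x^{\gamma_H}\tilde b(t,x)\to c$ uniformly as $x\downarrow0$, then $\PP(\mm\le\eps)=\eps^{r_*(c)+o(1)}$. If also $c>c_*$, then
\[
\EE\Big[\sup_{t\in[0,T]}(Y_t-\varphi(t))^{-r}\Big]\quad\text{is finite for }0<r<r_*(c)\text{ and infinite for }r>r_*(c).
\]
\end{itemize}
\end{theorem}

\begin{proof}
1) Choose $y_0\le y_*\wedge x_0$ so that the lower bound on $\tilde b$ holds for $x\le y_0$. Fix a small $\eta>0$ and put $\ell=\eps^{1/H}$. By \textbf{(G1)} and a union bound, the following holds outside an event whose probability is smaller than every power of $\eps$:
\begin{itemize}
\item $B$ oscillates by at most $\eps^{1-\eta}$ on the subintervals of $[0,T+1]$ of length $\ell$;
\item $B-\varphi$ oscillates by at most $y_0/2$ on the subintervals of $[0,T]$ of length $\eps^\eta$.
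\end{itemize}
Suppose in addition that $\mm\le\eps$, and let $t$ be the first time at which $Y-\varphi=\eps$. For small $\eps$, Lemma \ref{l:link}(1), \eqref{rev} and \textbf{(A4$'$)} show that $\eps+W^t+\eta s^H\in\KK_c[0,\eps^\eta]$. Take $t'\in\ell\mathbb Z\cap[t,t+\ell]$. By Lemma \ref{l:K}(3),
\[
2\eps^{1-\eta}+W^{t'}+\eta s^H\in\KK_c[0,\eps^\eta].
\]
There are at most $C\eps^{-1/H}$ possible values of $t'$. By scaling and \eqref{pert}, with $R=\eps^\eta(2\eps^{1-\eta})^{-1/H}$,
\[
\PP(\mm\le\eps)\le\eps^{-\frac1H+(\frac{1-\eta}H-\eta)(\sqrt{\theta(c)}-C\eta)_+^2+o(1)}.
\]
Let $\eta\to0$.

2) Take $\beta>\theta(c)$ with $\beta\ne1$, and apply Proposition \ref{p:A}. The variable $\mathcal N_n:=\int_{T/2}^T\mathbf 1_{\mathcal A_n(t)}dt$ satisfies
\[
\EE\mathcal N_n\ge Tq^n/8,\qquad \EE\mathcal N_n^2\le Cq^{2n}L^{n(\beta-1)_+}.
\]
Hence $\PP(\mathcal N_n>0)\ge C^{-1}L^{-n(\beta-1)_+}$.

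By \textbf{(A4$'$)}, $|\varphi(t)-\varphi(t-s)|\le\delta s^H+Cs$. So Lemma \ref{l:link}(2) applies on $\{\mathcal N_n>0\}$. It gives $M$, independent of $n$, such that the minimal distance $\mm^M$ of the solution driven by $B_u-Mu$ satisfies
\[
\PP(\mm^M\le CL^{-nH})\ge C^{-1}L^{-n(\beta-1)_+}.
\]
By \textbf{(G2)}, removing the linear shift changes the exponent only by $o(1)$. Letting $\beta\downarrow\theta(c)$ gives the first claim. If $c<c_*$, we may take $\beta<1$. Then $\PP(\mm^M=0)>0$, and equivalence of the laws gives $\PP(\mm=0)>0$.

3) This follows from 1), 2) and the continuity of $\theta$.
\end{proof}

In the range covered by \cite{DMY}, the finiteness of all inverse moments can be sharpened as follows.

\begin{theorem}\label{th:super}
Let \textbf{(A1)}, \textbf{(A2)} and \textbf{(A4$'$)} hold. Suppose that $c_1x^{-\gamma}\le\tilde b(t,x)\le c_2x^{-\gamma}$ for small $x$, where $c_1>0$ and $\varkappa:=\gamma H+H-1>0$. Then, for small $\eps$,
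\[
\exp(-C\eps^{-2\varkappa})\le\PP(\mm\le\eps)\le\exp(-\eps^{-2\varkappa}/C).
\]
\end{theorem}

\begin{proof}
Put $\ell=\eps^{1+\gamma}$, so that $\eps=\ell^H\eps^{-\varkappa}$. If $\mm\le\eps$, there is an interval $[u,t]$ on which $Y-\varphi$ passes from $2\eps$ to $\eps$ without exceeding $2\eps$. Since $(t-u)^H\le\ell^H(1+(t-u)/\ell)$, we get
\[
B_u-B_t\ge\eps+c_1(2\eps)^{-\gamma}(t-u)-C(t-u)^H\ge\frac\eps C\Big(1+\frac{t-u}\ell\Big).
\]
So $B$ oscillates by at least $\eps/C$ on one of the $O(1/\ell)$ intervals $[j\ell,(j+1)\ell]$ meeting $[0,T]$. The upper bound follows from \textbf{(G1)}.

For the lower bound, let $\nu=1/(1+\gamma)<H$ and
\[
\xi=-A\int_{\{\ell\le r\le2T,\ T-r\le u\le T\}}r^{\nu-H-1}\,\mathcal W(du,dr),\qquad\text{so that}\quad\|\xi\|_2^2\le CA^2\eps^{-2\varkappa}.
\]
The shift $h(t)=\EE\,\xi B_t$ satisfies
\[
h(T-s)-h(T)=A\int_\ell^{2T}r^{\nu-1}\int_{1-s/r}^1\chi(v)\,dv\,dr .
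\]
Hence $h$ is nonincreasing on $[0,T]$, and $h(T-s)-h(T)\ge A(s^\nu-\eps)/C$ for $s\in[0,T]$.

With probability at least $1/2$, the $\nu$-H\"older constant of $B$ on $[0,T]$ is below a fixed number. The function $X_s=(\ell+s)^\nu$ satisfies $X_s+c_2\int_0^sX_u^{-\gamma}du\le C(\eps+s^\nu)$. Therefore, for a large fixed $A$, Lemma \ref{l:link}(2) applies on this event, with $t=T$ and $Z=B+h$. It shows that the solution driven by $B_u+h(u)-Mu$ has $\mm\le C\eps$ with probability at least $1/2$. We conclude by \textbf{(G2)}.
\end{proof}

\subsection{The Feller test}

\begin{theorem}\label{th:feller}
Let $H\in(0,1)$, let $\varphi$ be Lipschitz, and let \textbf{(A1)} and \textbf{(A2)} hold. Suppose that, for some $c,\gamma>0$,
\[
b(t,\varphi(t)+x)=cx^{-\gamma}+O(1)\qquad\text{as }x\downarrow0,\text{ uniformly in }t .
\]
Then $Y_t>\varphi(t)$ for all $t\in[0,T]$ a.s.\ if and only if
\[
\gamma>\frac{1-H}H,\qquad\text{or}\qquad\gamma=\frac{1-H}H\ \text{ and }\ c\ge c_*(H).
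\]
\end{theorem}

\begin{proof}
Suppose first that $(\gamma,c)\ne(\gamma_H,c_*)$. If the condition holds, then $\tilde b(t,x)\ge c'x^{-\gamma_H}$ for small $x$, with some $c'>c_*$. If it fails, then $\tilde b(t,x)\le c'x^{-\gamma_H}$ for small $x$, with some $c'<c_*$. In both cases Theorem \ref{th:tail} applies.

Now let $\gamma=\gamma_H$ and $c=c_*$, and suppose that $\PP(\mm=0)>0$. Take $y_0\le y_*\wedge x_0$ with $\tilde b(t,x)\ge cx^{-\gamma}-C$ for $x\le y_0$. Choose $\ell_0>0$ so that, with positive probability, $\mm=0$ and the oscillation condition of Lemma \ref{l:link}(1) holds with $\ell=\ell_0$. On this event, let $t_n$ be the first time at which $Y-\varphi=1/n$. By that lemma and \eqref{rev}, for large $n$,
\[
1/n+W^{t_n}+M_0s\in\KK_c[0,\ell_0],
\]
where $M_0$ is $C$ plus the Lipschitz constant of $\varphi$. The times $t_n$ increase to some $t\le T$, so $W^t+M_0s\in\oK_c[0,\ell_0]$. Proposition \ref{p:B} gives $\theta(c_*)<1$, a contradiction.
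\end{proof}

For the self-similar equation on the half-line we obtain a zero--one law.

\begin{corollary}
The solution of $dY_t=cY_t^{1-1/H}dt+dB_t$, $Y_0>0$, a.s.\ reaches zero in finite time if $c<c_*(H)$. It a.s.\ never does if $c\ge c_*(H)$.
\end{corollary}

\begin{proof}
The second claim is Theorem \ref{th:feller}. If $c<c_*$, then $\PP(\mm=0)>0$, and the preceding proof verifies the hypothesis of Proposition \ref{p:B}. Take $r$ and $t$ as in its part 2). If $Y>0$ on $[0,t]$, then \eqref{rev} and Lemma \ref{l:K}(2) give $Y_0=D_t>r^{H-1}t\ge3r^H/4$. This is impossible for large $r$.
\end{proof}

\subsection{Two-sided sandwich}

\begin{corollary}
Let $\varphi<\psi$ both satisfy \textbf{(A4$'$)}, and let $\varphi(0)<Y_0<\psi(0)$. Let $b$ be continuous between the boundaries and Lipschitz in $y$, uniformly in $t$, at any positive distance from them. Suppose that, for small $x$,
\[
b(t,\varphi(t)+x)\ge cx^{-\gamma_H},\qquad b(t,\psi(t)-x)\le-cx^{-\gamma_H}.
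\]
If $c>c_*$, then \eqref{sde} a.s.\ has a unique solution with $\varphi<Y<\psi$ on $[0,T]$, and
\[
\EE\sup_{t\le T}(Y_t-\varphi(t))^{-r}+\EE\sup_{t\le T}(\psi(t)-Y_t)^{-r}<\infty,\qquad 0<r<r_*(c).
\]
If $\varphi$ and $\psi$ are Lipschitz, existence and uniqueness also hold for $c=c_*$.
\end{corollary}

\begin{proof}
The maximal solution extends to $[0,T]$ unless its distance to one of the boundaries has infimum zero. The proofs of Theorem \ref{th:tail}(1) and of the critical case of Theorem \ref{th:feller} use only the lower bound on the drift within distance $y_0$ of the boundary. They therefore apply to $Y-\varphi$ and, since $-B$ is an fBm, to $\psi-Y$.
\end{proof}

\section{Applications: fractional CIR and CEV processes}\label{sec:app}

For $k,\sigma,\gamma>0$ and $a\in\mathbb R$, consider
\begin{equation}\label{cev}
dY_t=(kY_t^{-\gamma}-aY_t)\,dt+\sigma\,dB_t,\qquad Y_0>0 .
\end{equation}
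Dividing by $\sigma$ brings \eqref{cev} to the form studied above, with $c=k\sigma^{-1-\gamma}$.

\begin{example}[\emph{fractional CIR process}]
Let $\gamma=1$ and $H<1/2$. Then $\gamma<\gamma_H$, so $Y$ hits zero with positive probability on every interval $[0,T]$, however large $k$ is. This confirms the behaviour suggested by the simulations in \cite{MY}.
\end{example}

\begin{example}[\emph{fractional CEV process of borderline elasticity}]
Let $\gamma=\gamma_H$ and $X=Y^{1/H}$. For $H>1/2$, the chain rule for Young integrals gives
\[
dX_t=\frac1H(k-aX_t)\,dt+\frac\sigma HX_t^{1-H}\,dB_t
\]
until $X$ vanishes. The criterion of \cite{DMY} requires the elasticity to exceed $1-H$, so it does not apply. By Theorem \ref{th:feller}, for every $H\in(0,1)$ the process $X$ stays positive a.s.\ if and only if
\[
k\ge c_*(H)\,\sigma^{1/H}.
\]
The explicit inequality $k\ge\bar c_H\sigma^{1/H}$ is sufficient. By Theorem \ref{th:tail}, $\EE\sup_{t\le T}X_t^{-r}$ is finite for $0<r<\theta(k\sigma^{-1/H})-1$ and infinite for larger $r>0$, the endpoint excepted.
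\end{example}

\appendix

\section{Appendix: The multiscale construction}\label{app:A}

Here we prove Proposition \ref{p:A}. We first build an event for a single band of scales $(1,L)$, at a cost close to $L^{-\theta(c)}$. We then impose rescaled copies of it on independent bands.

For $L\ge4$ and $s\ge0$, let
\[
f(s):=B^{1,L}_{-s},\qquad g(s):=s^H\omega_{1,L}(s).
\]
Thus $g=s^H$ on $[1,L]$. Summing \textbf{(Z3)} over dyadic ranges gives, uniformly in $L$,
\begin{equation}\label{A1}
\EE\sup_{I}\frac{|f|}g\le C,\qquad\EE\sup_{s\ge NL}\frac{|f(s)|}{g(s)}\le CN^{-\alpha}\quad(N\ge1),
\end{equation}
where $I$ is $(0,1]$, $[L,\infty)$, or any $[v,2v]$ with $v\in[1,L]$. Fix $K=K(H)\ge1$ such that each event $\{|f|\le Kg\text{ on }I\}$ has probability at least $1/2$, and such that
\begin{equation}\label{A2}
\PP\big(|B^{0,1}_{-s}|\le K(1\vee s)^{H-\alpha}\text{ for all }s\ge0\big)\ge1/2 .
\end{equation}
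Let $\delta,\eta\in(0,1/4)$, to be chosen below. Write $\theta=\theta(c)$ and
\[
K_1:=\frac{2K}{1-4^{-\alpha}},\qquad A:=\frac{c\,\delta^{-\gamma}}H,\qquad A_1:=A+1+K+2K_1,\qquad S:=L^\eta,\qquad S':=L^{1-\eta}.
\]
By the definition of $\theta$, there are arbitrarily large $L$ with $p_c(S'/S)\ge L^{-\theta-\eta}$. We consider only such $L$.

\medskip\noindent\textbf{Step 1: survival within one band.} By \eqref{scale}, the event $S^H+W^0\in\KK_c[0,S']$ has probability at least $L^{-\theta-\eta}$. The difference $W^0-f$ comes from the bands $(0,1)$ and $(L,\infty)$. So \textbf{(Z3)} and \textbf{(G1)} give
\[
\PP\big(|W^0_s-f(s)|>\delta s^H\text{ for some }s\in[S,S']\big)\le C\log L\cdot\exp(-\delta^2L^{4\alpha\eta}/C).
\]
Hence, for large $L$, the open increasing set
\[
E_1:=\{F:\ F+S^H+\delta s^H\in\KK_c[S,S']\}
\]
satisfies $\PP(f\in E_1)\ge L^{-\theta-\eta}/2$. Let
\[
E_2:=\{F:\ F\ge-Kg\text{ on }[0,S]\cup[S',\infty)\}.
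\]
The range in $E_2$ is covered by at most $2\eta\log_2L+4$ intervals $I$ as in \eqref{A1}. By \textbf{(Z2)} and Pitt's inequality,
\begin{equation}\label{A3}
\PP(f\in E_1\cap E_2)\ge L^{-\theta-3\eta}/32 .
\end{equation}

\noindent\textbf{Step 2: creating a margin.} For integers $0\le j\le\log_2L$, put $w_j=5\delta+A_1$ if $[2^j,2^{j+1}]$ meets $[1,S^2]\cup[S',L]$, and $w_j=5\delta$ otherwise. Let
\[
\xi:=C_0\sum_jw_j2^{-jH}f(2^j),\qquad h(s):=\EE\,\xi f(s).
\]
We have $\sigma^2_{1,L}(v)\ge v^{2H}/C$ on $[1,L]$. So, by \textbf{(Z2)}, the constant $C_0=C_0(H)$ can be chosen so that
\begin{equation}\label{A4}
h\ge0,\qquad h\ge5\delta s^H\text{ on }[1,L],\qquad h\ge(5\delta+A_1)s^H\text{ on }[1,S^2]\cup[S',L].
\end{equation}
By \textbf{(Z2)} again, the covariance of $f$ is at most that of $W^0$. The correlation of $W^0_{2^i}$ and $W^0_{2^j}$ decays exponentially in $|i-j|$. Hence, for large $L$,
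\[
\|\xi\|_2^2\le C\sum_jw_j^2\le C(\delta^2+A_1^2\eta)\log L,\qquad C=C(H).
\]
Let $\mathcal E$ be the set of continuous paths $F$ on $[0,\infty)$ such that
\begin{itemize}
\item[(i)] $F-h\in E_1$;
\item[(ii)] $F-h\ge-Ks^H$ on $[1,S]\cup[S',L]$;
\item[(iii)] $F\ge-Kg$ on $[0,1]\cup[L,\infty)$, and $|F|\le K'g$ everywhere.
\end{itemize}
Apart from the bound involving $K'$, all these conditions follow from $F-h\in E_1\cap E_2$. Since $\sup|f|/g<\infty$ a.s., we can take $K'=K'(L)\ge K$ so large that
\[
q:=\PP(f\in\mathcal E)\ge\tfrac12\PP(f-h\in E_1\cap E_2).
\]
By \eqref{A3} and \textbf{(G2)},
\[
\sqrt{\frac{-\log q}{\log L}}\le\sqrt{\theta+3\eta}+C\sqrt{\delta^2+A_1^2\eta}+o(1),\qquad L\to\infty .
\]
Choose first $\delta$ small, then $\eta$ small, and then $L$ large. This gives $q\ge L^{-\beta}$, and we may also require
\begin{equation}\label{A5}
A+1\le\delta S^H,\qquad 2K_1S^{-\alpha}\le\delta .
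\end{equation}
From here on, constants may depend on $\delta$, $\eta$, $L$ and $T$, but not on $n$.

\medskip\noindent\textbf{Step 3: the events and their probabilities.} Put $\ell_k=L^{-k}$ and
\[
f^t_k(s):=\ell_k^{-H}\big(B^{\ell_k,\ell_{k-1}}_{t-\ell_ks}-B^{\ell_k,\ell_{k-1}}_t\big),\qquad k\ge1 .
\]
For fixed $t$, these are independent copies of $f$. Choose $K''$ so that $\sup_{[-T,T]}|\frac d{du}B_u^{1,\infty}|\le K''$ with probability at least $1/2$. Let $\mathcal A_n(t)$ be the event that this bound holds, that $f^t_k\in\mathcal E$ for $1\le k\le n$, and that
\[
|B^{0,\ell_n}_{t-s}-B^{0,\ell_n}_t|\le K\ell_n^H(1\vee s/\ell_n)^{H-\alpha}\quad\text{for all }s\ge0 .
\]
Claim 1) follows from independence and \eqref{A2}.

For claim 2), let $\Delta=|t-t'|$. Suppose that $2\ell_{k-1}\le\Delta$, and put $N=\Delta/\ell_{k-1}-1\ge1$. Let $\mathcal E^N\supset\mathcal E$ be defined by imposing (iii) only on $[0,NL]$. By \eqref{A1}, $\PP(f\in\mathcal E^N)\le q+CN^{-\alpha}$. By \textbf{(Z1)}, the events $\{f_k^t\in\mathcal E^N\}$ and $\{f_k^{t'}\in\mathcal E^N\}$ are independent. Thus
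\[
\PP(f^t_k\in\mathcal E,\ f^{t'}_k\in\mathcal E)\le q^2\big(1+C(\ell_{k-1}/\Delta)^\alpha\big)^2 .
\]
The product of the correction factors over all such $k$ is bounded by a constant. For each of the $n_0$ remaining values of $k\le n$ we use the bound $q$. Since $L^{n_0}\le C/\max(\Delta,L^{-n})$ and $q^{-n_0}\le L^{\beta n_0}$, independence of the bands gives claim 2).

\medskip\noindent\textbf{Step 4: the witness.} We work on $\mathcal A_n(t)$. We have $\sum_k\ell_k^Hg(s/\ell_k)\le Cs^H$, and therefore
\begin{equation}\label{A6}
|W^t_s|\le C(\ell_n^H+s^H)+K''s,\qquad s\in[0,T].
\end{equation}
This gives the first half of claim 3).

Let $s=\ell_kv\le T$, with $1\le k\le n$ and $v\in[1,L]$. For $j\ne k$, the point $s/\ell_j$ lies in $[0,1]\cup[L,\infty)$, where (iii) applies. Summing two geometric series and adding the band $(0,\ell_n)$, we obtain
\begin{equation}\label{A7}
W^t_s+K''s\ge\ell_k^H\Big(f^t_k(v)-K_1v^H\big(v^{-\alpha}+(v/L)^\alpha\big)\Big).
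\end{equation}
Let $X^k$ be a witness for $f^t_k-h+S^H+\delta v^H\in\KK_c[S,S']$, which exists by (i). Define $X_0=1\wedge\ell_n^H$ and, for $s>0$,
\[
X_s:=\begin{cases}\delta s^H+\ell_k^HX^k_{s/\ell_k},&s/\ell_k\in[S,S']\text{ for some }1\le k\le n,\\ \delta s^H,&\text{otherwise.}\end{cases}
\]
Since $X_s\ge\delta s^H$, the integral $V_s:=c\int_0^sX_u^{-\gamma}du$ is at most $As^H$. It remains to check that
\begin{equation}\label{A8}
X_s+V_s+\delta s^H\le C\ell_n^H+W^t_s+Cs,\qquad s\in[0,T].
\end{equation}

\emph{Case $s=\ell_kv$ with $v\in[S,S']$.} We bound $V_{\ell_kS}$ by $A(\ell_kS)^H$ and use the witness $X^k$ on the rest of the range. The left-hand side of \eqref{A8} is then at most
\[
\ell_k^H\big(f^t_k(v)+3\delta v^H+(A+1)S^H-h(v)\big).
\]
We have $h(v)\ge4\delta v^H+(A+1)S^H$. For $v\le S^2$ this follows from \eqref{A4}, and for $v\ge S^2$ from \eqref{A4} and \eqref{A5}. So the last display is at most $\ell_k^H(f^t_k(v)-\delta v^H)$. By \eqref{A5} and \eqref{A7}, this is at most $W^t_s+K''s$.

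\emph{Case $s=\ell_kv$ with $v\in[1,S)\cup(S',L]$.} The left-hand side of \eqref{A8} is at most $(2\delta+A)s^H$. By (ii), \eqref{A4} and \eqref{A7},
\[
W^t_s+K''s\ge(5\delta+A_1-K-2K_1)s^H\ge(2\delta+A)s^H .
\]

\emph{Cases $s\le\ell_n$ and $s\ge1$.} Here \eqref{A8} follows from \eqref{A6} after enlarging $C$.

This proves claim 3) and completes the proof of Proposition \ref{p:A}.\qed

\section{Appendix: Attainment forces a strict inequality}\label{app:B}

Here we prove Proposition \ref{p:B}. Consider the closed stationary random set
\[
\mathcal Z:=\{t\in\mathbb R:\ W^t\in\oK_c[0,1]\}.
\]
We show that a point of $\mathcal Z$ has, at a positive proportion of scales, a fixed chance of being followed by another one. As a result, the expected number of intervals of length $\ell$ that meet $\mathcal Z\cap[0,2]$ grows like a power of $1/\ell$. This forces $\theta(c)<1$.

\medskip\noindent\textbf{Step 1: separating a piece of the noise.} Let $Q=[1/4,1]\times(0,1/4]$ and
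\[
G_t:=\int_Q\chi\Big(\frac{t-u}r\Big)r^{H-1}\,\mathcal W(du,dr),\qquad\tilde B:=B-G .
\]
Then $G=0$ on $(-\infty,1/4]$. On $[1/2,1]$, the process $\tilde B$ has the same increments as $B^{1/4,\infty}$, so it is $C^1$ there. The variable
\[
\Xi:=\sup_{u,v\in[-1,1]}|\tilde B_u-\tilde B_v|+\sup_{u\in[1/2,1]}|\tilde B'_u|
\]
is finite and depends only on $\mathcal W$ in $\{u\le1\}\setminus Q$.

For $k\in\mathbb Z$, put $r_k=4^{-k}$ and $Q_k=r_kQ$. Let $\Xi_k$ be $\Xi$ computed from the white noise rescaled by $r_k$, the rescaling that turns $B$ into $r_k^{-H}B_{r_k\cdot}$. All the $\Xi_k$ have the same law.

Each $\Xi_k$ is a supremum of Wiener integrals. Their kernels have $L^2$ norm at most $C4^{-\alpha|j-k|}$ on the band $r_{j+1}<r<r_j$. For the increments this follows from \textbf{(Z3)}. For the derivative, the norm is at most $C(r_k/r_j)^{1-H}$ when $j\le k$, and zero otherwise. Therefore $\sum_{n<k\le2n}\Xi_k$ is a supremum of centered Gaussian variables with variances at most
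\[
C\sum_{j\in\mathbb Z}\Big(\sum_{n<k\le2n}4^{-\alpha|j-k|}\Big)^2\le Cn .
\]
By \textbf{(G1)}, we can fix $M>\EE\Xi$ such that, for all $n\ge1$,
\begin{equation}\label{B1}
\PP\Big(\sum_{n<k\le2n}\Xi_k\ge Mn/2\Big)\le4^{-4n}.
\end{equation}

\noindent\textbf{Step 2: one attempt.} We claim that the event
\[
\mathcal S:=\big\{G_{t-s}-G_t-(4M+1)s\in\oK_c[0,2]\text{ for some }t\in[3/4,1]\big\}
\]
has positive probability. We may assume $\ell_0\le1/4$. By the hypothesis and stationarity, with positive probability there is $t\in[3/4,1]$ with $W^t+M_0s\in\oK_c[0,\ell_0]$. For such $t$,
\[
G_{t-s}-G_t+(M_0+\Xi)s\in\oK_c[0,\ell_0].
\]
Extend the witnesses by the constant $1$ on $(\ell_0,2]$. This is possible at the cost of increasing the coefficient of $s$ by a finite random amount. Hence there is a deterministic $M_1$ such that, with positive probability, $G_{t-s}-G_t+M_1s\in\oK_c[0,2]$ for some $t\in[3/4,1]$.

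Now take $\xi=-\int_{[1/4,1]\times[1/8,1/4]}(u-\frac14)\,\mathcal W(du,dr)$. For $t\le1$, the corresponding shift of $G$ is
\[
h(t)=-\int_{1/8}^{1/4}r^H\int_0^1\chi(v)\,(t-rv-\tfrac14)_+\,dv\,dr .
\]
It is nonincreasing, with constant negative slope on $[1/2,1]$. So $h(t-s)-h(t)\ge s/C$ for $t\in[3/4,1]$ and $s\in[0,2]$. Shifting $G$ by a large multiple of $h$ proves the claim, by \textbf{(G2)}. Put $\kappa:=\min\{\PP(\mathcal S),1/2\}>0$.

Let $\mathcal S_k$ be the rescaled copy of $\mathcal S$. It depends only on $\mathcal W$ in $Q_k$. Call $k$ \emph{successful} if $\mathcal S_k$ occurs and $\Xi_k\le M$. On $\{\Xi\le M\}$ we have $\tilde B_{t-s}-\tilde B_t\ge-4Ms$ for $t\in[3/4,1]$ and $s\in[0,t+1]$. Thus, for a successful $k$,
\begin{equation}\label{B2}
W^t-r_k^{H-1}s\in\oK_c[0,t+r_k]\quad\text{for some }t\in[3r_k/4,r_k].
\end{equation}
Since $\mathcal S$ and $\Xi$ are independent, $k=0$ is successful with positive probability. Hence
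\[
\kappa_0:=\PP(\mathcal Z\cap[0,1]\ne\emptyset)>0 .
\]

\noindent\textbf{Step 3: many attempts.} Let $\mathcal G_k$ be generated by $\mathcal W$ outside $\bigcup_{j\le k}Q_j$. Then $\mathcal G_k\subset\mathcal G_{k-1}$. The variable $\Xi_k$ is $\mathcal G_k$-measurable, because $Q_j\subset\{u\ge r_k\}$ for $j<k$. The event $\mathcal S_k$ belongs to $\mathcal G_{k-1}$ and is independent of $\mathcal G_k$. So the variables
\[
\zeta_k:=\mathbf 1_{\{\Xi_k>M\}}+(1-\kappa)^{-1}\mathbf 1_{\{\Xi_k\le M\}\setminus\mathcal S_k}
\]
are $\mathcal G_{k-1}$-measurable and satisfy $\EE[\zeta_k\mid\mathcal G_k]\le1$. Successive conditioning gives
\[
\EE\Big[\prod_{n<k\le2n}\zeta_k\ \Big|\ \mathcal G_{2n}\Big]\le1 .
\]
Outside the event in \eqref{B1}, at least $n/2$ of these indices have $\Xi_k\le M$. If none is successful, the product is then at least $(1-\kappa)^{-n/2}$. Consequently, for every $E\in\mathcal G_{2n}$,
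\begin{equation}\label{B3}
\PP\big(E\cap\{\text{no }k\in(n,2n]\text{ is successful}\}\big)\le(1-\kappa)^{n/2}\PP(E)+4^{-4n}.
\end{equation}
Take $E=\Omega$. By scale invariance, the same bound holds for any $n$ consecutive indices. So a.s.\ there are infinitely many successful $k<0$, and \eqref{B2} proves claim 2).

\medskip\noindent\textbf{Step 4: counting.} Let $\ell=4^{-2n}$, $E=\{\mathcal Z\cap[-\ell,0]\ne\emptyset\}$ and $\pi_n=\PP(E)$. The event $E$ depends only on $\mathcal W$ in $\{u\le0\}$, so $E\in\mathcal G_{2n}$.

Suppose that $t_0\in\mathcal Z\cap[-\ell,0]$, that $k\in(n,2n]$ is successful, and that $t$ is as in \eqref{B2}. Then $W^t\in\oK_c[0,t-t_0]$, and
\[
W^t_s=W^t_{t-t_0}+W^{t_0}_{s-(t-t_0)}\qquad\text{for }s\ge t-t_0 .
\]
For $x>0$, concatenating witnesses for $x+W^t$ and $x+W^{t_0}$ gives a witness for $2x+W^t$ on $[0,1]$. Hence $t\in\mathcal Z$. By \eqref{B3},
\begin{equation}\label{B4}
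\PP\big(\mathcal Z\cap[-\ell,0]\ne\emptyset,\ \mathcal Z\cap(0,4^{-n}]=\emptyset\big)\le(1-\kappa)^{n/2}\pi_n+\ell^2 .
\end{equation}

Divide $[0,2]$ into $2/\ell$ closed intervals of length $\ell$. Call such an interval $I$ \emph{occupied} if it meets $\mathcal Z$. Call it \emph{terminal} if it is occupied and $\mathcal Z$ misses $(\max I,\max I+4^{-n}]$. Suppose that $\mathcal Z$ meets $[0,1]$ and no interval is terminal. We can then move right from one occupied interval to another, in steps of length at most $4^{-n}$, and so at least $4^n$ intervals are occupied. By stationarity, \eqref{B4} and Markov's inequality,
\[
\kappa_0\le\frac2\ell\Big(\big((1-\kappa)^{n/2}+4^{-n}\big)\pi_n+\ell^2\Big).
\]
Therefore $\pi_n\ge\ell^{1-\delta_0}$ for some $\delta_0>0$ and all large $n$.

On the other hand, fix $\eta\in(0,H)$. Outside an event whose probability is smaller than every power of $\ell$, the process $B$ oscillates by at most $\ell^{H-\eta}$ on $[-\ell,0]$. In that case, by Lemma \ref{l:K}(3), the event $E$ implies
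\[
(3+c)\ell^{H-\eta}+W^0\in\KK_c[0,1].
\]
By \eqref{scale}, $\pi_n\le\ell^{(1-\eta/H)\theta(c)+o(1)}$. Comparing the two bounds and letting $\eta\to0$ gives $\theta(c)\le1-\delta_0$. This proves claim 1).\qed

\end{document}
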